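\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,hyperref}
\usepackage{eucal}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}

\newcommand{\Nec}{\mathtt{Nec}}
\newcommand{\ON}{\mathtt{ONec}}
\newcommand{\Mod}{\mathtt{Mod}}
\newcommand{\RMod}{\mathtt{RMod}}
\newcommand{\RM}{\mathtt{RM}}
\newcommand{\Quiv}{\operatorname{Quiv}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
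\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Enriched Yoneda lemma without the Segal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Hinich's Yoneda lemma for enriched $\infty$-categories
to arbitrary templicial objects. These are the enriched analogs of
simplicial sets: a composite of two arrows need not exist and need not
be unique. The formula $\hom(Y(x),F)=F(x)$ holds for all of them, with
no new assumption on the monoidal $\infty$-category $\cM$ of
coefficients. For presentable $\cM$ we compute the hom-objects between
representable presheaves and prove that the Yoneda functor of an
$\cM$-enriched quasi-category is fully faithful. If $\cM$ is stable,
it is fully faithful for every templicial object.
\end{abstract}
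\maketitle

\section{Introduction}

\subsection{Overview}
Let $\cM$ be a monoidal $\infty$-category with colimits.
In \cite{H1} Hinich describes $\cM$-enriched precategories as
associative algebras $\cA$ in a monoidal category of quivers
$\Quiv_X(\cM)$. His main theorem, \cite{H1}, 6.2.7, is the Yoneda lemma
\begin{equation}\label{eq:yoneda}
\hom(Y(x),F)=F(x)
\end{equation}
for enriched presheaves $F$, together with its corollary that $Y$ is
fully faithful.

Later work has weakened the assumptions on $\cM$ and strengthened the
conclusion. Heine \cite{He1,He2} allows $\cM$ to be any planar operad.
The universal property of presheaves is proved in \cite{H2,He1}, the
naturality of $Y$ in \cite{BM}, and Reutter and Zetto \cite{RZ} recover
$\cA$ from its presheaves and the representable objects among them.

In all these results $\cA$ satisfies the Segal condition: a chain of
arrows has an essentially unique composite. The purpose of this paper
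is to remove this hypothesis.

\subsubsection{}
For a cartesian base one knows how to do this. A simplicial set $K$ has
slices $K_{/x}$ and right fibrations \cite{L.T}, and the Yoneda lemma
holds for arbitrary simplicial spaces, see Rasekh \cite{R1}. Versions
for $(\infty,n)$-categories are given in \cite{R2,MRR}. These theories
are formulated in terms of objects lying over $K$, and use the
projections of a product.

\subsubsection{}
A general tensor product has no projections, so a simplex has no outer
faces. They are replaced with comultiplications
$\cA_{p+q}\to\cA_q\otimes\cA_p$. This idea goes back to Leinster
\cite{Le}. Lowen and Mertens \cite{LM} developed it, over a conventional
monoidal category, into a theory of {\sl templicial objects} and of
enriched quasi-categories. We use their notion, with coefficients in a
monoidal $\infty$-category. Precategories are exactly the templicial
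objects whose comultiplications are equivalences.

Section~\ref{sec:temp} contains the definitions. Here are the results.

\subsection{The Yoneda lemma}
An object $x$ of a templicial object $\cA$ has an explicit slice $Y(x)$,
with $n$-simplices $\cA_{n+1}(\_,x)$. In Section~\ref{sec:yoneda} we
prove that
\begin{quote}
{\sl the formula {\rm(\ref{eq:yoneda})} holds for every templicial
object $\cA$ and every presheaf $F$ on it,}
\end{quote}
under the same assumptions on $\cM$ and $X$ as in \cite{H1}, see
Theorem~\ref{thm:yoneda}. For a precategory this is Hinich's theorem.
The proof rests on two adjunctions between conventional categories of
necklaces.

\subsection{Localization}
Unless $\cA$ is a precategory, the slices are not all presheaves.
In Section~\ref{sec:loc} we assume that $\cM$ is presentably monoidal
and compute the universal presheaves $LY(x)$ generated by them.
Theorem~\ref{thm:loc} says that
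$$
\hom(LY(x),LY(y))=\fc\cA(x,y):=\colim_{T}\cA(T)(x,y),
$$
the colimit being taken over necklaces, and that presheaves on $\cA$ are
the same as presheaves on the precategory $\fc\cA$.

The necklace formula for simplicial sets is due to Dugger and Spivak
\cite{DS1}, and for simplicial spaces to Barkan and Steinebrunner
\cite{BS}. Its relation to the cobar construction is studied in
\cite{RiZ}. The comparison of presheaves is a relative of the Koszul
duality for DG categories \cite{HL}.

\subsection{Full faithfulness}
A templicial object has its own mapping objects $\Hom^R_\cA(x,y)$.
They are simplicial objects of $\cM$ defined by limits, and they
generalize the right mapping spaces of \cite{L.T}, 1.2.2.
In Section~\ref{sec:ff} we prove that
$$
|\Hom^R_\cA(x,y)|=\hom(LY(x),LY(y))
$$
in each of the following two cases (Theorem~\ref{thm:ff}).
\begin{itemize}
\item $\cM$ is any presentably monoidal category and $\cA$ is a
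quasi-category, that is, its inner horns have fillers.
\item $\cM$ is moreover stable, and $\cA$ is arbitrary.
\end{itemize}
For simplicial sets the first case is the comparison of mapping spaces
of Lurie \cite{L.T}, 2.2, and Dugger--Spivak \cite{DS2}. It also applies
to the linear quasi-categories of \cite{LM} with flat components.
For general $\cM$ the condition on horns cannot be omitted,
see~\ref{sss:sharp}.

\subsection{Conventions}
As in \cite{H1}, ``category'' means $\infty$-category, ordinary
categories are called conventional, and the sign $=$ may stand for a
canonical equivalence. We write $\cS$ for the category of spaces,
$P(C)=\Fun(C^\op,\cS)$, and $|\ |$ for geometric realization.

\section{Templicial objects}\label{sec:temp}

\subsection{Quivers}\label{ss:quivers}
Fix a collection of categories $\mathcal K$, a monoidal category $\cM$
with $\mathcal K$-indexed colimits preserved by the tensor product in
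each argument, and a category $X$ that is strongly $\mathcal K$-small
in the sense of \cite{H1}, 4.4.2. The main example is that of all small
colimits and a small $X$.

By \cite{H1}, 4.4.8, the category
$\cQ=\Quiv_X(\cM)=\Fun(X^\op\times X,\cM)$ is monoidal, with
$(B\otimes C)(x,z)=\int^yB(y,z)\otimes C(x,y)$. The category
$\cF=\Fun(X^\op,\cM)$ is an $\cM$-$\cQ$-bimodule. A precategory is an
associative algebra $B$ in $\cQ$, and its category of presheaves is
$\RMod_B(\cF)$, see \cite{H1}, 6.2.1--6.2.3.

For $x\in X$ let $h_x\in\cF$ be the tensor of the unit of $\cM$ with
$\Map_X(\_,x)$. The unenriched Yoneda lemma gives
\begin{equation}\label{eq:hx}
\Map_\cF(m\otimes h_x,V)=\Map_\cM(m,V(x)),\qquad h_x\otimes B=B(\_,x)
\end{equation}
for $m\in\cM$, $V\in\cF$, $B\in\cQ$. The presheaf represented by an
object $x$ of a precategory is the free module on $h_x$,
see \cite{H1}, 6.2.6.

\subsection{Necklaces}

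\subsubsection{}
An {\sl open necklace} is a pair $S=(n,J)$ with $0\in J\subset[n]$.
The elements of $J$ are its {\sl joints}. A morphism
$(n',J')\to(n,J)$ is a monotone map $f:[n']\to[n]$ such that
$$
f(0)=0,\qquad J\subset f(J').
$$
This defines a conventional category $\ON$ with terminal object
$e=(0,\{0\})$. We need two subcategories
$$
\Nec\stackrel{\iota}{\longrightarrow}\ON'
\stackrel{\ell}{\longrightarrow}\ON.
$$
The category $\ON'$ has all objects, and the morphisms with $f(n')=n$.
Its full subcategory $\Nec$ is spanned by the $(n,J)$ with $n\in J$.
This is the category of necklaces of \cite{DS1}, in the description of
\cite{LM}: the pair $(n,J)$ stands for a chain of simplices glued at
the joints.

\subsubsection{}
For $T=(p,I)\in\Nec$ and $S=(n,J)\in\ON$ we put
$$
S\circ T=(p+n,\ I\cup(p+J)).
$$
This is ``$T$ followed by $S$''. It makes $\Nec$ a strict monoidal
category with unit $e$, and $\ON'$, $\ON$ strict right $\Nec$-modules.

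A morphism that is the identity on vertices is called a
{\sl refinement}. For $S=(n,J)$ we put $\bar S=(n,J\cup\{n\})$, and we
call the refinement $\bar S\to S$ a {\sl closing arrow}. A functor
defined on $\ON^\op$ is {\sl local} if it carries all closing arrows to
equivalences.

\subsection{Templicial objects and presheaves}

\begin{dfn}
A {\sl templicial object} in $\cM$ with the category of objects $X$ is
a monoidal functor $\cA:\Nec^\op\to\cQ$.
\end{dfn}

The quiver of $n$-simplices is $\cA_n=\cA(n,\{0,n\})$. The $\cA_n$ have
inner faces and degeneracies, $\cA_0$ is the unit quiver, and the
refinements provide comultiplications
$\cA_{p+q}\to\cA_q\otimes\cA_p$. For a conventional $\cM$ and a set
$X$ this is the notion of \cite{LM}.

\subsubsection{}
Restriction along $\cA$ makes $\cF$ a right $\Nec^\op$-module. For a
right $\Nec$-module $U$ we denote by $\Fun_\cA(U^\op,\cF)$ the category
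of $\Nec^\op$-linear functors. Its objects are functors $G$ with
coherent equivalences $G(S\circ T)=G(S)\otimes\cA(T)$. The left action
of $\cM$ on $\cF$ induces an objectwise left action on this category.

\begin{dfn}
The category of {\sl $\cA$-modules} is
$\Mod(\cA)=\Fun_\cA(\ON^\op,\cF)$. A {\sl presheaf} on $\cA$ is a local
module. Presheaves span a full subcategory
$P_\cM(\cA)\subset\Mod(\cA)$.
\end{dfn}

For a module $G$ we write $G_n=G(n,\{0\})$ and $G(x)=G_0(x)\in\cM$.
Every open necklace has the form $(n,\{0\})\circ T$. Hence $G$ is a
presheaf iff the maps $G_n\to G_0\otimes\cA_n$ are equivalences.
In particular, $P_\cM(\cA)$ is closed under the action of $\cM$, and the
functor $F\mapsto F_0$ is conservative on it.

\subsubsection{Example}\label{sss:sset}
A simplicial set $K$ defines a templicial object in $\cS$ with $X=K_0$.
Here $\cA(T)(x,y)$ is the set of maps $T\to K$ carrying the ends of $T$
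to $x$ and $y$. A simplicial set $G$ over $K$ defines a module. It is a
presheaf iff a simplex of $K$ lifts uniquely to $G$ once a lifting of
its last vertex is chosen.

\subsection{Comparison with precategories}
We say that $\cA$ is {\sl Segal} if it carries the refinements to
equivalences, that is, if $\cA_n=\cA_1^{\otimes n}$.

\begin{prp}\label{prp:segal}
The assignment $\cA\mapsto\cA_1$ identifies the Segal templicial
objects with the associative algebras in $\cQ$. For Segal $\cA$ the
assignment $F\mapsto F_0$ gives an equivalence of left $\cM$-modules
$P_\cM(\cA)=\RMod_{\cA_1}(\cF)$.
\end{prp}
\begin{proof}
Let $\Delta_\partial\subset\Delta_0\subset\Delta$ be the subcategories
of the maps preserving both ends, respectively, the first vertex.
The pair $(\Delta_\partial^\op,\Delta_0^\op)$, with concatenation, is
the monoidal envelope of the operad $\RM$ for right modules. Here
$[n]\in\Delta_\partial$ stands for $n$ copies of the algebra, one for
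each edge, and $[n]\in\Delta_0$ for the module together with $n$ copies
of the algebra. By \cite{L.HA}, 2.2.4.9, the $\RM$-monoidal functors
from this pair to $(\cQ,\cF)$ are the pairs formed by an algebra and a
right module over it.

Forgetting the joints gives an $\RM$-monoidal functor
$(\Nec,\ON)\to(\Delta_\partial,\Delta_0)$. Its components have fully
faithful right adjoints $[n]\mapsto(n,\{0,n\})$ and
$[n]\mapsto(n,\{0\})$. So the components, and all their finite products,
are localizations with respect to the refinements. Therefore the pairs
as above are the same as the pairs $(\cA,F)$ in which both functors
invert the refinements. Finally, let $\cA$ be Segal. Since
$F(\bar S)=F_0\otimes\cA(\bar S)$, a module $F$ inverts all refinements
iff it inverts the closing arrows.
\end{proof}

\section{The Yoneda lemma}\label{sec:yoneda}

\subsection{Two adjunctions}\label{ss:adj}
Define functors
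$$
\pi:\ON'\to\Nec,\quad \pi(S)=\bar S;\qquad
u:\ON\to\ON',\quad u(n,J)=(n+1,J),
$$
where $u(f)$ carries the new last vertex to the new last vertex.

\begin{lem}
The functor $\iota$ is left adjoint to $\pi$, and $u$ is left adjoint
to $\ell$. The four functors, the units and the counits strictly
commute with the right action of $\Nec$.
\end{lem}
\begin{proof}
Let $f:(n',J')\to(n,J)$ be in $\ON'$, with $n'\in J'$. Then
$n\in f(J')$, so $f$ factors uniquely through the closing arrow. This is
the first adjunction. A morphism $(n'+1,J')\to(n,J)$ in $\ON'$ is
determined by its restriction to $[n']$, which is an arbitrary morphism
$(n',J')\to(n,J)$ in $\ON$. This is the second adjunction. Its unit is
the inclusion $[n]\to[n+1]$ and its counit collapses the last edge.
All these constructions modify only the end of an open necklace,
whereas $\Nec$ acts at its beginning.
\end{proof}

The $2$-functor $U\mapsto\Fun_\cA(U^\op,\cF)$ now yields two adjoint
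pairs, with the left adjoints written on the left:
\begin{align}
\iota^*&:\Fun_\cA(\ON^{\prime\,\op},\cF)\rightleftarrows
\Fun_\cA(\Nec^\op,\cF):\pi^*,\label{eq:adj1}\\
u^*&:\Fun_\cA(\ON^{\prime\,\op},\cF)\rightleftarrows
\Mod(\cA):\ell^*.\label{eq:adj2}
\end{align}
As $\pi\iota=\id$, the functor $\pi^*$ is fully faithful. The unit
$\eta_H:H\to\pi^*\iota^*H$ is induced by the closing arrows. Thus
\begin{equation}\label{eq:crit}
F\in\Mod(\cA)\text{ is a presheaf iff }\ell^*F
\text{ is in the essential image of }\pi^*.
\end{equation}

\subsection{Slices}
Since $\Nec^\op$ is a free module over itself, evaluation at $e$ is an
equivalence $\Fun_\cA(\Nec^\op,\cF)\to\cF$. Its inverse is
$V\mapsto V\otimes\cA$. We put
$$
Y_V=u^*\pi^*(V\otimes\cA)\in\Mod(\cA),\qquad Y(x)=Y_{h_x}.
$$
Explicitly,
$$
Y(x)(n,J)=\cA(n+1,J\cup\{n+1\})(\_,x),
$$
so that $Y(x)_n=\cA_{n+1}(\_,x)$. In Example~\ref{sss:sset} this is the
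slice $K_{/x}$, a fiber of the d\'ecalage of $K$. The degeneracy
$\cA_0\to\cA_1$ defines a map $s_V:V\to V\otimes\cA_1=(Y_V)_0$.

For two modules $G,F$ we define, as in \cite{H1}, a functor
$\hom(G,F):\cM^\op\to\cS$ by the formula $m\mapsto\Map(m\otimes G,F)$.

\begin{thm}\label{thm:yoneda}
Let $\cM$ and $X$ be as in \ref{ss:quivers}. Let $\cA$ be any templicial
object and let $F$ be a presheaf on $\cA$.
\begin{itemize}
\item[1.] For any $V\in\cF$, restriction along $s_V$ is an equivalence
$$\Map_{\Mod(\cA)}(Y_V,F)\to\Map_\cF(V,F_0).$$
\item[2.] For any $x\in X$ the functor $\hom(Y(x),F)$ is represented by
$F(x)$.
\end{itemize}
\end{thm}
\begin{proof}
We use (\ref{eq:adj2}), then (\ref{eq:crit}) with the full faithfulness
of $\pi^*$, and then evaluation at $e$:
\begin{align*}
\Map(Y_V,F)&=\Map(\pi^*(V\otimes\cA),\ell^*F)\\
&=\Map(V\otimes\cA,\iota^*\ell^*F)=\Map_\cF(V,F_0).
\end{align*}
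The unit of (\ref{eq:adj2}) at $\pi^*(V\otimes\cA)$, evaluated at $e$,
is $s_V$. This proves the first claim. For the second one, note that
$m\otimes Y(x)=Y_{m\otimes h_x}$ naturally in $m$, and apply
(\ref{eq:hx}).
\end{proof}

\subsubsection{}
The slices $Y(x)$ are all presheaves iff the maps
$\cA_{n+1}\to\cA_1\otimes\cA_n$ are equivalences, that is, iff $\cA$ is
Segal. In this case the first claim identifies $Y(x)$ with the free
module on $h_x$. By Proposition~\ref{prp:segal} the second claim then
becomes \cite{H1}, 6.2.7.

\subsubsection{}
Any planar operad is a full suboperad of the category of presheaves on
its monoidal envelope, taken in a suitable universe. So the theorem also
applies to coefficients without colimits or without tensor products.

The condition that $F$ be a presheaf cannot be omitted. In
Example~\ref{sss:sset} take $K=\Delta^1$ and the module $F=\{1\}$.
Then $F(1)$ is a point, but there is no map $Y(1)\to F$.

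\section{Localization}\label{sec:loc}

From now on $\cM$ is presentably monoidal and $X$ is small.

\subsection{Colimits over open necklaces}
Let $\ON_\inj\subset\ON$ be the subcategory of the morphisms injective
on vertices.

\begin{lem}\label{lem:inj}
The functor $\ON_\inj^\op\to\ON^\op$ is cofinal.
\end{lem}
\begin{proof}
By Quillen's Theorem A, \cite{L.T}, 4.1.3.1, we have to check that
$C=\ON_\inj\times_\ON\ON_{/S}$ is weakly contractible for each
$S=(n,J)$. An object $f:(n',J')\to S$ of $C$ is the same as a family of
finite totally ordered sets $O_v=f^{-1}(v)$ with subsets
$J_v=J'\cap O_v$, for $v\in[n]$. The conditions are that $J_v$ is
nonempty for $v\in J$ and that the first element of $O_0$ is in $J_0$.
This first element is preserved by all morphisms, so we may discard it.

Thus $C$ is a product of categories $C_v$. A morphism from
$J_v\subset O_v$ to $\tilde J_v\subset\tilde O_v$ in $C_v$ is a
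factorization of the latter inclusion into monotone injections
$\tilde J_v\to J_v\subset O_v\to\tilde O_v$. So $C_v$ is a twisted arrow
category. For $v\in J\setminus\{0\}$ it is that of $\Delta_\inj$. For
other $v$ it is that of $\Delta_\inj$ with the empty set added as an
initial object. Both these categories are weakly contractible, and a
category has the same homotopy type as its twisted arrow category.
\end{proof}

\begin{prp}\label{prp:local}
Let $N$ be a local functor from $\ON^\op$ to a category with small
colimits. Then the map $N(e)\to\colim N$ is an equivalence.
\end{prp}
\begin{proof}
By Lemma~\ref{lem:inj} we can work over $\ON_\inj$. For
$E:\ON_\inj\to\cS$ let $E\star N$ be the colimit of $N$ weighted by $E$.
It preserves colimits in $E$. It equals $N(S)$ for $E=\Hom(S,\_)$, and
$\colim N$ for $E=*$.

The number of joints does not increase along a morphism. So we have
subfunctors $E_0\subset E_1\subset\ldots$ with union $*$, where
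$E_k(n,J)$ is nonempty iff $J$ has at most $k+1$ elements. One has
$E_0=\Hom(e,\_)$. It remains to show that
$E_{k-1}\star N\to E_k\star N$ is an equivalence for $k\geq1$.

For $I\subset\{1,\ldots,k\}$ put $S_I=(k,[k]\setminus I)$ and
$D_I=\Hom_{\ON_\inj}(S_I,\_)$. The set $D_I(n,J)$ consists of the
monotone injections $f:[k]\to[n]$ with
$$
f(0)=0,\qquad J\subset f([k]),\qquad f(I)\cap J=\emptyset.
$$
So $D_I$ is the intersection of the subfunctors
$D_{\{i\}}\subset D_\emptyset$, $i\in I$, and their union $\partial D$
over all $i$ is $\colim_{I\ne\emptyset}D_I$.

If $J$ has at most $k$ elements, $\partial D(n,J)=D_\emptyset(n,J)$.
If it has $k+1$ elements, $\partial D(n,J)$ is empty and
$D_\emptyset(n,J)$ is a point. Otherwise both are empty. Hence
$E_k=E_{k-1}\sqcup^{\partial D}D_\emptyset$, and our map is a pushout of
$$
\colim_{I\ne\emptyset}N(S_I)\to N(S_\emptyset).
$$
For $k\notin I$ the arrow $S_I\to S_{I\cup\{k\}}$ is a closing arrow.
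So all edges of the cube $I\mapsto N(S_I)$ in the direction $k$ are
equivalences, and the cube is cocartesian.
\end{proof}

\subsection{The presheaf generated by a module}

\subsubsection{}
For $U=\Nec,\ON'$ or $\ON$ the category $\Fun_\cA(U^\op,\cF)$ is a limit
of the categories $\Fun((U\times\Nec^k)^\op,\cF)$ along colimit
preserving functors. So it is presentable, and its colimits are computed
objectwise, \cite{L.T}, 5.5.3.13. In particular, $P_\cM(\cA)$ is closed
under colimits in $\Mod(\cA)$.

By (\ref{eq:crit}) the embedding $P_\cM(\cA)\to\Mod(\cA)$ is the base
change of the right adjoint $\pi^*$ along the right adjoint $\ell^*$.
By \cite{L.T}, 5.5.3.18, it has a left adjoint
$$
L:\Mod(\cA)\to P_\cM(\cA).
$$

\subsubsection{}\label{sss:cA}
We use the following special case of operadic left Kan extension,
\cite{L.HA}, 3.1.3; see also \cite{AB}, Section 2. Consider lax
$\mathcal O$-monoidal functors from a small $\mathcal O$-monoidal
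category to a presentably $\mathcal O$-monoidal one. The functor
carrying an $\mathcal O$-algebra to the corresponding constant functor
has a left adjoint, given on each color by the colimit.

For associative algebras this makes
$$
\fc\cA=\colim_{T\in\Nec^\op}\cA(T)
$$
a precategory, with composition induced by concatenation. For
$\mathcal O=\RM$ it makes $\colim G$ a right $\fc\cA$-module for any lax
$\Nec^\op$-linear $G:\ON^\op\to\cF$. The resulting functor is
$\cM$-linear: it is left adjoint to an $\cM$-linear functor, and the maps
$\colim(m\otimes G)\to m\otimes\colim G$ are equivalences.

\begin{thm}\label{thm:loc}
Let $\cA$ be any templicial object.
\begin{itemize}
\item[1.] For any module $G$ one has $(LG)_0=\colim G$.
\item[2.] The functor $\colim:P_\cM(\cA)\to\RMod_{\fc\cA}(\cF)$ is an
equivalence of left $\cM$-modules. It carries $LY(x)$ to the presheaf
represented by $x$.
\item[3.] One has $\hom(LY(x),F)=F(x)$ for any presheaf $F$, and
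$$\hom(LY(x),LY(y))=\fc\cA(x,y).$$
\end{itemize}
\end{thm}
\begin{proof}
1. The functors $u^\op$ and $\iota^\op$ are right adjoints, hence
cofinal. So for any $H\in\Fun_\cA(\ON^{\prime\,\op},\cF)$ we have
$$
\colim u^*H=\colim H=\colim\iota^*H.
$$
Since $\iota^*\eta_H$ is an equivalence, the functor
$\colim:\Mod(\cA)\to\cF$ inverts $u^*\eta_H$.

This functor preserves colimits, so it has a right adjoint $\rho$.
For any $V\in\cF$ the functor $\Map(\_,\ell^*\rho V)$ then inverts all
$\eta_H$. This means that $\ell^*\rho V$ is in the essential image of
$\pi^*$, so $\rho V$ is a presheaf. Consequently $\colim$ inverts the
unit $G\to LG$. Proposition~\ref{prp:local} now gives
$\colim G=\colim LG=(LG)_0$.

2. By Proposition~\ref{prp:local} the functor in question commutes with
the forgetful functors to $\cF$. Both of these are conservative and
preserve colimits. They have left adjoints $V\mapsto LY_V$, by
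Theorem~\ref{thm:yoneda}, and $V\mapsto V\otimes\fc\cA$. According to
\cite{L.HA}, 4.7.3.16, it is enough to check that the map of
$\fc\cA$-modules
$$
\theta:V\otimes\fc\cA\to\colim LY_V=\colim Y_V
$$
induced by $s_V$ is an equivalence.

The functor $\pi^\op$ is cofinal, since $\iota^\op$ is cofinal and
$\pi\iota=\id$. So $(\pi u)^\op$ is cofinal, and it identifies
$\colim Y_V$ with $\colim_TV\otimes\cA(T)$. On the component of
$T\in\Nec$ the map $\theta$ is
$$
V\otimes\cA(T)\to V\otimes\cA_1\otimes\cA(T)=V\otimes\cA(\pi uT).
$$
It is induced by the natural transformation $\pi uT\to T$ collapsing the
last edge. Therefore $\theta$ becomes homotopic to the identity under
our identification.

3. By (2), $m\otimes LY(x)$ corresponds to the free module on
$m\otimes h_x$, and $LY(y)(x)=\fc\cA(x,y)$. It remains to apply
(\ref{eq:hx}).
\end{proof}

\subsubsection{}
Thus $\fc\cA$ is the precategory formed by the presheaves $LY(x)$ and
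their hom-objects. The colimit cocone $\cA(T)\to\fc\cA$ is a morphism of
lax monoidal functors. We regard it as the {\sl Yoneda functor} of
$\cA$.

\section{Full faithfulness}\label{sec:ff}

We now compare $\fc\cA(x,y)$ with the mapping objects of $\cA$ itself.
Most of the argument concerns an arbitrary functor $N:\ON^\op\to\cM$.
We denote its limit preserving extension $P(\ON)^\op\to\cM$ by the same
letter. The main example is
$$
N_{x,y}(S)=Y(y)(S)(x)=\cA(\pi uS)(x,y),\qquad
\colim N_{x,y}=\fc\cA(x,y).
$$

\subsection{Mapping objects}

\subsubsection{}
The {\sl tail} of $S=(n,J)$ is the simplex $\tau(S)$ with the vertices
$\max J,\ldots,n$. A morphism $f:(n',J')\to(n,J)$ satisfies
$f(\max J')\geq\max J$, so it induces a map of tails $\tau(f)$.
For a simplicial set $K$ over $\tau(S)$ we define $K_S\in P(\ON)$ by
$$
K_S(S')=\{(f,\sigma)\mid f:S'\to S,\quad
\sigma:\tau(S')\to K\text{ lifts }\tau(f)\}.
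$$
The same formula makes sense for simplicial spaces over $\tau(S)$ and
defines a colimit preserving functor of $K$. We note the following.
\begin{itemize}
\item The presheaf $\tau(S)_S$ is represented by $S$.
\item Its subpresheaf $\{n\}_S$ is represented by $\bar S$, since
$n\in f(J')$ iff $f(\max J')=n$.
\item One has $(K\times K')_S=K_S\times K'_e$ for any simplicial set
$K'$.
\end{itemize}

For $m\geq 1$ let $d_0\Delta^m$ be the face opposite to the vertex $0$.
Given $a:\Delta^m\to\tau(S)$, put $v=a(0)$ and
$S^a=(v+m,J\cup\{v\})$, so that $\tau(S^a)=\Delta^m$. There is a
morphism $S^a\to S$ equal to the identity on $[v]$ and to $a$ on the
tail.

\begin{lem}\label{lem:cell}
For any simplicial set $Z$ with $d_0\Delta^m\subset Z\subset\Delta^m$
the square
$$
\begin{CD}
Z_{S^a}@>>>Z_S\\
@VVV@VVV\\
(\Delta^m)_{S^a}@>>>(\Delta^m)_S
\end{CD}
$$
is cocartesian in $P(\ON)$.
\end{lem}
\begin{proof}
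Evaluate it at $S'=(n',J')$. The vertical maps are injections of sets,
so it suffices to show that the lower map induces a bijection of the
complements. Fix $\sigma:\tau(S')\to\Delta^m$ that does not factor
through $Z$. It carries the vertex $\max J'$ to $0$. On either side, a
morphism $f$ compatible with $\sigma$ is prescribed on the tail of $S'$.
On the remaining vertices it is an arbitrary monotone map
$[\max J']\to[v]$ preserving both ends and satisfying $J\subset f(J')$.
These are the same data on the two sides.
\end{proof}

\begin{dfn}
We define a simplicial object $N^R$ of $\cM$ by
$N^R_k=N((\Delta^k)_e)$. For a templicial object $\cA$ we put
$\Hom^R_\cA(x,y)=(N_{x,y})^R$.
\end{dfn}

The $0$-simplices of $\Hom^R_\cA(x,y)$ form the object $\cA_1(x,y)$.
By Lemma~\ref{lem:cell} its $1$-simplices form the object
$$
\cA_2(x,y)\times_{(\cA_1\otimes\cA_1)(x,y)}\cA_1(x,y)
$$
of triangles with degenerate first edge. In Example~\ref{sss:sset} the
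$k$-simplices are the $(k+1)$-simplices of $K$ ending at $y$ whose last
face is constant at $x$. This is the usual right mapping space.

\subsection{Quasi-categories}

\subsubsection{}
Order three labels $\mathsf d$ (deleted), $\mathsf k$ (kept) and
$\mathsf j$ (joint) by $\mathsf d<\mathsf k>\mathsf j$. The functions
$c:\{1,\ldots,m\}\to\{\mathsf d,\mathsf k,\mathsf j\}$ form the poset of
faces of an $m$-cube. For $0<i\leq m$ let $\Pi^m_i$ be the subposet
obtained by removing two elements: the constant function $\mathsf k$,
and the function equal to $\mathsf d$ at $i$ and to $\mathsf k$
elsewhere. Its nerve is the boundary of a cube with one open facet
removed, so it is contractible.

Let $\tau(S)=\Delta^m$. We denote by $S_c\to S$ the open necklace
obtained by deleting the vertices of the tail labelled $\mathsf d$ and
making joints of those labelled $\mathsf j$. It is functorial in $c$.

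\begin{lem}\label{lem:horn}
One has $(\Lambda^m_i)_S=\colim_{c\in\Pi^m_i}S_c$ in $P(\ON)$.
\end{lem}
\begin{proof}
For $f:(n',J')\to S$ define $c_f$ by giving a vertex the label
$\mathsf d$ if it is not in the image of $f$, the label $\mathsf j$ if
it is in $f(J')$, and the label $\mathsf k$ otherwise. Then $f$ factors
through $S_c$, necessarily uniquely, iff $c\geq c_f$. The subposet
$\Pi^m_i$ is downward closed. So the fiber of the colimit over $f$ is
contractible if $c_f\in\Pi^m_i$, and empty otherwise. Finally,
$c_f\notin\Pi^m_i$ iff the image of $\tau(f)$ contains all vertices
other than $i$.
\end{proof}

\subsubsection{}
Fix a small full subcategory $\cG\subset\cM$ such that the restricted
Yoneda functor $\cM\to P(\cG)$ is fully faithful. It exists since $\cM$
is presentable. We call an arrow of $\cM$ a {\sl cover} if it induces a
surjection on $\pi_0\Map(g,\_)$ for all $g\in\cG$.

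For spaces one can take for $\cG$ the point, and for connective modules
over a commutative ring the finitely generated free modules. In both
cases the covers are the maps surjective on $\pi_0$.

\begin{dfn}
A functor $N:\ON^\op\to\cM$ is {\sl fibrant} if the map
$$
N(S)\to N((\Lambda^m_i)_S)=\lim_{c\in(\Pi^m_i)^\op}N(S_c)
$$
is a cover whenever $\tau(S)=\Delta^m$ and $0<i\leq m$. A templicial
object is a {\sl quasi-category} if all $N_{x,y}$ are fibrant.
\end{dfn}

\subsubsection{Examples}\label{sss:examples}
Write $S=(m,\{0\})\circ T$. For $T=e$ the necklaces $\pi uS_c$ are the
necklaces joining the ends of the inner horn $\Lambda^{m+1}_i$. So the
condition on $N_{x,y}$ is the inner horn filling condition, in the form
used in \cite{LM}. For general $T$ it is the same condition after
tensoring with $\cA(T)$. It follows from the case $T=e$ in the two
examples below.
\begin{itemize}
\item A usual quasi-category is a quasi-category in $\cS$. Indeed,
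sums of sets and products with a fixed set preserve surjections and
connected limits.
\item Let $k$ be a commutative ring, and let $\cA$ be a quasi-category
in $k$-modules in the sense of \cite{LM}, with all $\cA_n(x,y)$ flat.
Then $\cA$ is a quasi-category in the connective derived category
$D(k)_{\geq0}$. Indeed, limits of discrete modules in $D(k)_{\geq0}$ are
the usual ones, and tensoring with $\cA(T)$ is exact.
\end{itemize}

\subsubsection{}
Let $N$ be local. Then it inverts
$(d_0\Delta^m)_S\subset(\Delta^m)_S$ for every $a:\Delta^m\to\tau(S)$.
In fact, by Lemma~\ref{lem:cell} we may assume that $a=\id$. Then $N$
inverts $\{m\}_S\subset(\Delta^m)_S$ by locality, and
$\{m\}_S\subset(d_0\Delta^m)_S$ by induction on $m$. In particular, the
simplicial object $N^R$ is constant. So for a precategory
$|\Hom^R_\cA(x,y)|$ is its hom-object $\cA_1(x,y)$.

\subsection{The singular construction}
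We will make $N$ local by means of the singular construction of Suslin
and Morel--Voevodsky, \cite{MV}, Section 2.3, for the interval
$(\Delta^1)_e$. For a simplicial set $K$ put
$$
N^K(S)=N((\tau(S)\times K)_S),\qquad \Sing N=|N^{\Delta^\bullet}|.
$$
In particular, $(\Sing N)(e)=|N^R|$. The functor $N\mapsto N^K$ is right
adjoint to $N\mapsto K\cdot N$, where $(K\cdot N)(S)$ is the sum of
copies of $N(S)$ indexed by $K_e(S)$. One has
$(N^K)^{K'}=N^{K\times K'}$.

\begin{lem}\label{lem:sing}
For any $N$ the map $\colim N\to\colim\Sing N$ is an equivalence.
\end{lem}
\begin{proof}
Consider the functor $K\mapsto\colim K_S$ with values in spaces. If
$\tau(S)=\Delta^m$ and $i>0$, it carries both $\Lambda^m_i$ and
$\Delta^m$ to contractible spaces, by Lemma~\ref{lem:horn}. By
Lemma~\ref{lem:cell} it therefore inverts, for every $S$, all right
anodyne maps over $\tau(S)$. Applying this to
$\tau(S)\times\{1\}\subset\tau(S)\times\Delta^1$, we see that the
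product of $(\Delta^1)_e$ with any representable presheaf has
contractible colimit.

Any $N':\ON^\op\to\cM$ is a colimit of representable presheaves tensored
with objects of $\cM$. Hence the projection
$\colim(\Delta^1\cdot N')\to\colim N'$ is an equivalence. So the two
ends of any map $\Delta^1\cdot N'\to N'$ induce homotopic maps on
colimits.

A contraction $\Delta^1\times\Delta^k\to\Delta^k$ to a vertex provides
such a map for $N'=N^{\Delta^k}$. Its ends are the identity and the
composite $N^{\Delta^k}\to N\to N^{\Delta^k}$. The composite in the
other order is the identity of $N$. Thus
$\colim N=\colim N^{\Delta^k}$ for all $k$, and the claim follows by
passing to the realization.
\end{proof}

\begin{lem}\label{lem:hyper}
Let $B\to C$ be a map of simplicial objects of $\cM$ whose relative
matching maps are all covers. Then $|B|\to|C|$ is an equivalence.
\end{lem}
\begin{proof}
The embedding $\cM\to P(\cG)$ preserves limits, and realizations in
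$\cM$ are localizations of realizations in $P(\cG)$. So it is enough to
treat the well-known case $\cM=\cS$. Represent the map by a Reedy
fibration of Reedy fibrant bisimplicial sets. The relative matching maps
are Kan fibrations surjective on $\pi_0$, hence surjective on
$q$-simplices for all $q$. So each $B_{\bullet q}\to C_{\bullet q}$ is a
trivial fibration, and the map of diagonals is a weak equivalence.
\end{proof}

\begin{prp}\label{prp:singlocal}
If $N$ is fibrant, or if $\cM$ is stable, then $\Sing N$ is local.
\end{prp}
\begin{proof}
Fix $S=(n,J)$ and write $\tau=\tau(S)$. We have to prove that the map of
simplicial objects
\begin{equation}\label{eq:closing}
N((\tau\times\Delta^\bullet)_S)\to N((\{n\}\times\Delta^\bullet)_S)
\end{equation}
induces an equivalence of realizations.

{\sl The fibrant case.} Consider the monomorphisms $Z\subset K$ over
$\tau$ for which $N(K_S)\to N(Z_S)$ is a cover. This class is closed
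under pushouts, transfinite compositions and retracts. By
Lemma~\ref{lem:cell} it contains the horns
$\Lambda^m_i\subset\Delta^m$, $i>0$, for any map $\Delta^m\to\tau$. So
it contains all right anodyne maps over $\tau$. The $k$-th relative
matching map of (\ref{eq:closing}) is induced by
$$
(\{n\}\times\Delta^k)\cup(\tau\times\partial\Delta^k)
\subset\tau\times\Delta^k.
$$
This inclusion is right anodyne by the dual of \cite{L.T}, 2.1.2.7.
Lemma~\ref{lem:hyper} completes the proof.

{\sl The stable case.} Filter $\tau$ by its final segments. It is enough
to prove, for each final segment $a:\Delta^m\to\tau$ with $m\geq1$, that
the fiber of
\begin{equation}\label{eq:step}
N((\Delta^m\times\Delta^\bullet)_S)\to
N((d_0\Delta^m\times\Delta^\bullet)_S)
\end{equation}
has zero realization. Put $v=a(0)$ and $T=(v,J\cup\{v\})$. The tail of
$T$ is a point, and for the unique map $b:\Delta^m\to\tau(T)$ one has
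$T^b=S^a$.

Take the squares of Lemma~\ref{lem:cell} for $a$ and for $b$, with
$Z=d_0\Delta^m$, and multiply them by $(\Delta^\bullet)_e$. They remain
cocartesian. So (\ref{eq:step}) and the map
\begin{equation}\label{eq:step2}
N((\Delta^m\times\Delta^\bullet)_T)\to
N((d_0\Delta^m\times\Delta^\bullet)_T)
\end{equation}
are base changes of one and the same map, and they have the same fiber.

As $\tau(T)$ is a point, the functor
$K\mapsto N((K\times\Delta^\bullet)_T)$ is defined on all simplicial
sets. It carries a homotopy $K\times\Delta^1\to K'$ to a simplicial
homotopy, whose component at $\alpha:\Delta^k\to\Delta^1$ is induced by
$(\alpha,\id):\Delta^k\to\Delta^1\times\Delta^k$. Since $d_0\Delta^m$ is
a deformation retract of $\Delta^m$, the map (\ref{eq:step2}) induces an
equivalence of realizations. In a stable category realization commutes
with fibers, so the fiber has zero realization.
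\end{proof}

\subsection{The main comparison}
Lemma~\ref{lem:sing} provides, for any $N$, a natural map
$$
\kappa:|N^R|=(\Sing N)(e)\to\colim\Sing N=\colim N.
$$
On $0$-simplices it is the canonical map $N(e)\to\colim N$. For
$N=N_{x,y}$ it is the action of the Yoneda functor on mapping objects.

\begin{thm}\label{thm:ff}
Let $\cM$ be presentably monoidal and let $\cA$ be a templicial object
in $\cM$. Assume that $\cA$ is a quasi-category, or that $\cM$ is
stable. Then the Yoneda functor is fully faithful: for all $x,y\in X$
the map
$$
\kappa:|\Hom^R_\cA(x,y)|\to\fc\cA(x,y)=\hom(LY(x),LY(y))
$$
is an equivalence.

More generally, let $G$ be a module over any templicial object, and put
$N(S)=G(S)(x)$. If $N$ is fibrant or $\cM$ is stable, then
$|N^R|=\hom(LY(x),LG)$.
\end{thm}
\begin{proof}
The first claim is the case $G=Y(y)$ of the second. The functor
$\Sing N$ is local by Proposition~\ref{prp:singlocal}, so $\kappa$ is an
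equivalence by Proposition~\ref{prp:local}. By Theorem~\ref{thm:loc} its
target is $(LG)(x)=\hom(LY(x),LG)$.
\end{proof}

In particular, the objects $|\Hom^R_\cA(x,y)|$ carry a coherently
associative composition. By \ref{sss:examples}, the right mapping
objects of any linear quasi-category over a field $k$ are thus the
hom-objects of a precategory enriched over $D(k)_{\geq0}$.

Although the mapping objects are defined by limits, they commute with
the following changes of coefficients.

\begin{crl}
Let $\phi:\cM\to\cM'$ be a colimit preserving monoidal functor of
presentably monoidal categories, with $\cM'$ stable. For any
quasi-category $\cA$ in $\cM$ one has
$$
\phi|\Hom^R_\cA(x,y)|=|\Hom^R_{\phi\cA}(x,y)|.
$$
\end{crl}
\begin{proof}
By \cite{H1}, 4.4.10, $\phi$ induces a monoidal functor on quivers, so
$\phi\cA$ is a templicial object. By the two cases of
Theorem~\ref{thm:ff}, both sides equal $\colim_T\phi(\cA(T)(x,y))$.
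\end{proof}

For a Kan complex and the functor of chains this expresses the chains on
a loop space through the chains on the space and their
comultiplications. It is a form of Adams' cobar theorem;
compare \cite{RiZ}.

\subsubsection{}\label{sss:sharp}
Unlike Theorems~\ref{thm:yoneda} and \ref{thm:loc},
Theorem~\ref{thm:ff} does not hold for all $\cA$ and all $\cM$ at once.
Let $\cM=\cS$, and let $K$ consist of two consecutive edges
$x\to z\to y$. No simplex of $K$ goes from $x$ to $y$, so
$\Hom^R_\cA(x,y)$ is empty. On the other hand, the presheaf
$T\mapsto\cA(T)(x,y)$ is represented by the necklace $K$, so
$\fc\cA(x,y)$ is contractible.

\end{document}
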